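\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\l{\lambda}
\def\p{\partial}
\def\C{{\mathbb C}}
\def\h{{\mathfrak h}}
\def\A{{\cal A}}
\def\N{{\cal N}}
\def\D{{\cal D}}
\def\L{{\cal L}}
\def\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\begin{document}

\title{On $G$-function of Frobenius manifolds with virtually solvable monodromy group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Running title: $G$-function and monodromy group

\vskip0.3cm
Keywords: Frobenius manifolds, reflection groups, Bergman tau-function, isomonodromic deformations

\vskip0.3cm
AMS subject classification: 53D45, 34M56, 14H42

\vskip0.3cm
{\bf Abstract.}
For an arbitrary semisimple Frobenius manifold we split the function $\tau_I^{-2}$, where $\tau_I$ is the isomonodromic tau-function, into two factors: a Bergman tau-function attached to the reflection representation of the monodromy group $W$, and a finite determinant of periods. We compute the first factor in theta-functions whenever $W$ is finite or, more generally, virtually solvable. This gives a closed formula for the $G$-function of every such manifold. The known formulas for Hurwitz spaces belong to the case $W=S_N$. We also prove a converse. If $W$ is irreducible and the dimension is at least $3$, then the branches of $\tau_I^{-2}$ span a finite-dimensional space if and only if $W$ is finite. For infinite $W$ the function $\tau_I$ is not even a product of powers of functions with this property.

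\section{Introduction}

The $G$-function of a semisimple Frobenius manifold is its genus one potential. By \cite{DZ} it equals $\log(\tau_I/J^{1/24})$, where $\tau_I$ is the isomonodromic tau-function and $J$ is the Jacobian between flat and canonical coordinates.

For Dubrovin's Frobenius structures on Hurwitz spaces, Kokotov and Korotkin \cite{KK1} proved that $\tau_I=\tau_B^{-1/2}$, where $\tau_B$ is the Bergman tau-function, and found $G$ in genera $0$ and $1$ (see also \cite{KS}). Later they computed $\tau_B$ in all genera (\cite{KK2}, see also \cite{KKZ}), and Shramchenko \cite{Shr} treated deformations of these structures. Outside this class $G$ is known for particular families, such as the orbit spaces of Coxeter groups \cite{Str}.

Up to a unipotent part, the monodromy group of a Hurwitz Frobenius manifold is a symmetric group \cite{KorShr}. Our starting point is that the results above can be freed from this restriction. We attach a Bergman tau-function $\tau_\rho$ to the reflection representation $\rho$ of the monodromy group $W$. For {\it every} semisimple Frobenius manifold of dimension $M$ we prove that
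$$\tau_I^{-2}=\tau_\rho\,\Delta,\qquad
G=-\frac12\log\tau_\rho+\frac{M-12}{24}\log\Delta-\frac1{24}\sum_{m=1}^M\log\Delta_m ,$$
where $\Delta$ and $\Delta_m$ are finite determinants of periods (Theorem \ref{T1}).

The function $\tau_\rho$ is multiplicative in $\rho$, like an Artin $L$-function. This allows us to compute it in theta-functions and prime forms for every virtually solvable $W$ (Theorem \ref{T2}). This is exactly the class in which the Fuchsian system of the manifold is solvable by quadratures and algebraic functions. It contains the Hurwitz spaces and the orbit spaces of Coxeter, extended affine Weyl and Jacobi groups. It also contains analogues of Hurwitz spaces, of unbounded dimension, for every finite real reflection group. No assumption is made on the genus, on the spectrum or on resonances.

Under analytic continuation $\tau_B$ behaves like a modular form, so its branches span a finite-dimensional space. Theorem \ref{T3} determines all semisimple Frobenius manifolds for which $\tau_I^{-2}$ has this property. For the remaining ones it shows that $\tau_I$ is not a product of powers of algebraic functions, period determinants, theta-constants with rational characteristics and Bergman tau-functions.

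Several ingredients come from earlier work. The Galois covering attached to a finite group $W$ was used as a spectral curve in \cite{Mil} and \cite{DNOPS}; non-compact spectral curves for general $W$ are constructed in \cite{XZ}. Prym tau-functions of cyclic coverings appear in \cite{KZ}, \cite{KSZ}. Proposition \ref{P2} is a variant of the formula for quasi-permutation monodromy from \cite{Kor}, \cite{GM}. The determinant $\Delta$ is akin to the determinants of Schlesinger transformations \cite{JM}. The classification of finite braid orbits, which enters Theorem \ref{T3}, is due to Dubrovin and Mazzocco \cite{DM} for $M=3$ and to Stefanov \cite{Ste} in general (see also \cite{Mic}); we include a short independent proof.

\section{Preliminaries}

Tau-functions are defined up to constant factors and $G$ up to an additive constant. All formulas for them are understood in this sense.

\subsection{Isomonodromic tau-function and $G$-function}

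We use \cite{D}, \cite{D2}, \cite{Manin}. The canonical coordinates $\l_1,\dots,\l_M$ vary in a small polydisc $\D$, on which $\Im\l_1<\dots<\Im\l_M$. We shrink $\D$ when necessary and write $\p_m=\p/\p\l_m$. The flat metric is $\sum\psi_m^2(d\l_m)^2$. Its rotation coefficients $\gamma_{mn}=\p_n\psi_m/\psi_n$, $m\ne n$, satisfy
\begin{equation}\label{DE}
\gamma_{mn}=\gamma_{nm},\quad \p_k\gamma_{mn}=\gamma_{mk}\gamma_{kn}\ \ (k\neq m,n),\quad
\sum_k\p_k\gamma_{mn}=0,\quad \sum_k\l_k\p_k\gamma_{mn}=-\gamma_{mn}.
\end{equation}
Put $\Gamma=\|\gamma_{mn}\|$, $U={\rm diag}(\l_m)$, $V=[\Gamma,U]$ and $V_m=[\Gamma,E_m]$, where $E_m=\p_mU$. The matrix $V$ is skew-symmetric and has constant spectrum. Let $\Psi$ be the matrix of the flat coordinate fields in the frame $\psi_m^{-1}\p_m$, the first field being the unity. Then $\p_m\Psi=V_m\Psi$, and the first column of $\Psi$ is $(\psi_m)$. Conversely, a solution of (\ref{DE}) and an eigenvector $\psi$ of $V$ with $\p_m\psi=V_m\psi$ and all $\psi_m\neq0$ define a Frobenius manifold.

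The functions $\tau_I$ and $G$ are defined by
\begin{equation}\label{defG}
\p_m\log\tau_I=H_m:=\frac12\sum_{n\ne m}\frac{V_{mn}^2}{\l_m-\l_n},\qquad
G=\log\tau_I-\frac1{24}\sum_m\log\psi_m .
\end{equation}
Equations (\ref{DE}) imply
\begin{equation}\label{hess}
\gamma_{mn}^2=2\,\p_m\p_n\log\tau_I,\qquad m\neq n .
\end{equation}
The functions $\Gamma$, $\Psi$ and $\tau_I^{-2}$ continue meromorphically to the universal covering of $\C^M\setminus\bigcup\{\l_m=\l_n\}$ (\cite{D2}, \cite{Mal}).

\subsection{The Fuchsian system and the monodromy group}

Cut the $\l$-plane along the rays $\l_m+{\mathbb R}_{\ge0}$ and put $t_m=\l-\l_m$, $0<\arg t_m<2\pi$. For an integer $j\ge0$ consider the system
\begin{equation}\label{Fuchs}
(U-\l)\,\p_\l y=(V+j+\tfrac12)\,y .
\end{equation}
Its residue at $\l_m$ has rank one and trace $-j-\frac12$. Hence it has a unique solution
$$y_j^{(m)}=\frac{t_m^{-j-1/2}}{\Gamma(\frac12-j)}\,\big(\epsilon_m+O(t_m)\big),$$
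where $\epsilon_m$ is the $m$-th basis vector and the bracket is holomorphic at $\l_m$. Substitution in (\ref{Fuchs}) gives the next term of the $m$-th component:
\begin{equation}\label{sub}
\big(y^{(m)}_j\big)_m=\frac{t_m^{-j-1/2}}{\Gamma(\frac12-j)}\Big(1+\frac{2H_m}{j-\frac12}\,t_m+O(t_m^2)\Big).
\end{equation}

The following facts are standard (\cite{BJL}; \cite{D2}, Lectures 4 and 5). One has
$$\p_\l y^{(m)}_j=y^{(m)}_{j+1},\qquad \p_ny^{(m)}_j=(V_n-E_n\p_\l)\,y^{(m)}_j .$$
The numbers $C_{mn}=2\pi\,(y_0^{(m)})^T(\l-U)\,y_0^{(n)}$ do not depend on $\l$ and form a symmetric matrix $C$ with $C_{mm}=2$. Moreover,
\begin{equation}\label{conn}
y^{(n)}_j-\tfrac12C_{mn}\,y_j^{(m)}\quad\hbox{is holomorphic at }\l_m .
\end{equation}
The matrix $C$ is a holomorphic function of $U$ and of an arbitrary skew-symmetric matrix $V$, and it is constant along solutions of (\ref{DE}). Up to signs, it is the symmetrization $S+S^T$ of the Stokes matrix.

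Let $\h=\C^M/\ker C$, with the non-degenerate form $(\cdot,\cdot)$ induced by $C$, and let $\alpha_m\in\h$ be the image of $\epsilon_m$. The reflections $s_m(x)=x-(x,\alpha_m)\alpha_m$ generate a group $W$, which we call the {\it monodromy group}. We denote its representation on $\h$ by $\rho$. The full monodromy group of (\ref{Fuchs}) is an extension of $W$ by a unipotent group.

Join $m$ and $n$ by an edge if $C_{mn}\ne0$. The connected components $K$ of this graph give decompositions $\h=\bigoplus\h_K$, $W=\prod W_K$, $\rho=\bigoplus\rho_K$. Each $\rho_K$ is irreducible, since a non-zero invariant subspace contains a root.

\begin{lemma}\label{L1}
The group $W$ is virtually solvable if and only if, for each $K$, either $W_K$ is finite or $\dim\h_K=2$.
\end{lemma}
{\bf Proof.} The group $O(2,\C)$ is solvable. Conversely, let $W_K$ be infinite and virtually solvable. The identity component of its Zariski closure is solvable and reductive, so it is a non-trivial torus. Its weight spaces $\h^a\subset\h_K$ are permuted transitively, so all weights are non-zero and all $\h^a$ are isotropic.

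A reflection preserving every $\h^a$ would have its root in one of them, which is impossible. So each $s_m$, $m\in K$, interchanges some $\h^a$ and $\h^b$ with $a\neq b$. Then $\dim\h^a=1$ and $\alpha_m\in\h^a\oplus\h^b$. Since $\alpha_m$ is not isotropic, $b=-a$. The planes $\h^a\oplus\h^{-a}$ are mutually orthogonal and $K$ is connected, so there is only one plane. $\square$

\subsection{Variational formulas}

Let $\l:X\to{\mathbb P}^1$ be a branched covering of genus $g$ with a canonical basis of cycles. Denote by $v=(v_1,\dots,v_g)$ the normalized holomorphic differentials, by ${\bf A}$ the Abel map and by ${\mathbb B}$ the period matrix. Let $\theta[a,b]$ be the theta-function with characteristics and $E(P,Q)$ the prime form \cite{Fay}. In a local parameter,
$$E(x,y)=(x-y)\Big(1-\frac1{12}S_B(y)(x-y)^2+\dots\Big),$$
where $S_B$ is the Bergman projective connection. The Bergman kernel is $B=d_Pd_Q\log E$. For $g=0$ we put $\theta=1$ and $E=(z(P)-z(Q))/\sqrt{dz(P)dz(Q)}$, with a global coordinate $z$.

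At a point $p$ of ramification index $k$, tensors are evaluated in the natural parameter. This is $(\l-\l(p))^{1/k}$, or $\l^{-1/k}$ if $\l(p)=\infty$.

Let $p$ be a simple ramification point with natural parameter $x$, and put $l_P=\p_x\log E(x,P)|_{x=0}$. Let $\p$ be the derivative with respect to the critical value $\l(p)$, with $\l(P)$, $\l(Q)$ and the other critical values fixed. The Rauch formulas (\cite{KK2}, Section 2.1) read
\begin{equation}\label{Rauch}
\p{\mathbb B}=\pi i\,v(p)v(p)^T,\quad
\p\big({\bf A}(P)-{\bf A}(Q)\big)=\frac{v(p)}2(l_P-l_Q),\quad
\p\log E(P,Q)=-\frac14(l_P-l_Q)^2 .
\end{equation}
They hold whatever the ramification away from $p$. If all finite ramification points are simple and lie over $\l_1,\dots,\l_M$, the Bergman tau-function is defined by
$$\p_m\log\tau_B(X)=-\frac1{12}\sum_pS_B(p),$$
where $p$ runs over the ramification points above $\l_m$.

\section{Isomonodromic tau-function and Bergman tau-function of a representation}

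\subsection{The Bergman tau-function of a representation}

Let $R_1,\dots,R_M$ be involutions of a finite-dimensional space $F$, with eigenspaces $F_m^\pm$. They define a representation $R$ of $\pi_1(\C\setminus\{\l_1,\dots,\l_M\})$. Fix an integer $\nu\ge-1$. Let $\A(R)$ be the space of holomorphic $F$-valued functions $f$ on the cut plane with the following properties:
\begin{itemize}
\item $f$ continues analytically across the cuts, and its values on the two shores of the $m$-th cut differ by $R_m$;
\item near $\l_m$, the function $f$ is the sum of a holomorphic $F_m^+$-valued function and of a series $\sum_j[f]_{m,j}\,t_m^{-j-1/2}$, with $[f]_{m,j}\in F_m^-$ equal to zero for large $j$;
\item $f=O(|\l|^{\nu+\varepsilon})$ at infinity for every $\varepsilon>0$.
\end{itemize}
Let $\A_\kappa(R)$ be the subspace on which $[f]_{m,j}=0$ for all $m$ and all $j>\kappa$. Put $\Omega(R)=\A_0(R)$. We think of $f$ as the differential $f\,d\l$. The derivatives $\p_m$, taken at fixed $\l$, act on holomorphic families of elements of $\A(R)$.

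The space $\Omega(R)$ consists of the sections of a vector bundle on ${\mathbb P}^1$ which depends holomorphically on the point of $\D$. We call $\nu$ {\it admissible} if $H^1$ of this bundle vanishes on $\D$. All large $\nu$ are admissible. For admissible $\nu$ the space $\Omega(R)$ has a basis $\omega=(\omega_1,\dots,\omega_h)$ holomorphic on $\D$, and the coefficients $[f]_{m,j}$ with $j\ge1$ can be prescribed arbitrarily.

Choose linear maps $\varphi_m:F_m^-\to\A_1(R)$ with $[\varphi_m(\beta)]_{n,1}=\delta_{mn}\beta$. Define an endomorphism $c_m$ of $F_m^-$ and an $h\times h$ matrix $A_m$ by
\begin{equation}\label{cA}
c_m\beta=[\varphi_m(\beta)]_{m,0},\qquad
\p_m\omega_i-\tfrac12\varphi_m([\omega_i]_{m,0})=\sum_k(A_m)_{ik}\,\omega_k .
\end{equation}
Set
\begin{equation}\label{varpi}
\varpi(R,\omega)=\sum_m\varpi_m\,d\l_m,\qquad \varpi_m=-\tfrac12\tr c_m-\tr A_m .
\end{equation}
If a map $F_m^-\to\Omega(R)$ is added to $\varphi_m$, the two terms of $\varpi_m$ change by opposite amounts. So $\varpi$ does not depend on the choice of $\varphi_m$. It is additive under direct sums. A change of basis $\omega\mapsto T\omega$ subtracts $d\log\det T$ from it.

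The {\it Bergman tau-function of $R$} is defined by $d\log\tau_R(\omega)=\varpi(R,\omega)$. Propositions \ref{P1} and \ref{P2} show that $\varpi$ is closed in the cases we need. Note that $\tau_R$ depends only on $R$, $\nu$ and $\omega$.

\subsection{The period determinants}

Now take $R=\rho$, so that $F_m^-=\C\alpha_m$, and write $\A=\A(\rho)$. Fix an integer $\kappa$ greater than the absolute values of the real parts of all eigenvalues of $V$. For $f\in\A$ and $\Re z>0$ define a row vector $\hat f$ by
$$\hat f_m(z)=\frac12\oint e^{-z\l}\,(\alpha_m,f)\,d\l .$$
The contour comes from infinity below the $m$-th cut, goes around $\l_m$ and returns above the cut. The map $f\mapsto\hat f$ commutes with all $\p_n$ and turns $\p_\l$ into multiplication by $z$. It is injective by Watson's lemma.

At $z=0$ the function $\hat f_m$ has an expansion in terms $z^s\log^kz$. The possible pairs $(s,k)$ depend only on $\rho$ and $\nu$, and finitely many of them have $\Re s$ below any given bound. The coefficients are constant linear combinations of the regularized integrals $\int_{\l_m}^\infty\l^n(\alpha_m,f)\,d\l$ and of the coefficients of the expansion of $f$ at infinity. This is seen by integrating that expansion term by term. We call these coefficients the {\it periods} of $f$. For finite $W$ they are given by abelian integrals and residues.

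Let $Y(z)$ be the matrix whose $m$-th column is $\frac12z^{1/2}\oint e^{-z\l}y_0^{(m)}d\l$. Then
$$\p_zY=(V/z-U)\,Y,\qquad \p_mY=(V_m-zE_m)\,Y,\qquad Ye^{zU}\to1\ \ (z\to+\infty).$$
Choose a matrix $Y_0(z)$, independent of $\l_1,\dots,\l_M$, such that $YY_0^{-1}$ is holomorphic at $z=0$ and equals $\Psi$ there. The value of $\Psi^{-1}Y$ at one point of $\D$ has this property. So does Dubrovin's normal form at $z=0$ multiplied by the central connection matrix \cite{D2}; thus $Y_0$ is given by the monodromy data. By the choice of $\kappa$, we have $Y_0^{-1}=O(|z|^{-\kappa})$ in sectors at $z=0$. Put
\begin{equation}\label{ell}
\ell(f)=z^{-\kappa-1/2}\,\hat f(z)\,Y_0(z)^{-1}.
\end{equation}

Solutions of (\ref{Fuchs}) are $O(|\l|^{\kappa-j-1/2})$ at infinity. Let $j>\kappa$ and $\delta\in\ker C$. By (\ref{conn}) the solution $\sum_n\delta_ny_j^{(n)}$ is entire, so it is zero. Therefore the equations
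$$(\alpha_n,\xi_{m,j})=\big(y_j^{(n)}\big)_m,\qquad n=1,\dots,M,$$
define an $\h$-valued function $\xi_{m,j}$. By (\ref{conn}) it belongs to $\A$. Let $\N$ be the span of all $\xi_{m,j}$ with $j>\kappa$.

\begin{lemma}\label{L2}
We have $\A=\A_\kappa\oplus\N$. For $f\in\A$ the row $\ell(f)$ is meromorphic at $z=0$, and it is holomorphic there if and only if $f\in\N$. The value of $\ell(\xi_{m,\kappa+1})$ at $z=0$ is the $m$-th row of $\Psi$.
\end{lemma}
{\bf Proof.} The function $\xi_{m,j}$ lies in $\A_j$, and $[\xi_{m,j}]_{n,j}\ne0$ exactly when $n=m$. This proves the first claim.

Both $\A$ and $\N$ are preserved by $\p_\l$ and $\l\p_\l$; for $\N$ this follows from (\ref{Fuchs}). On the finite-dimensional space $\A/\N$ the relation $[\p_\l,\l\p_\l]=\p_\l$ forces $\p_\l$ to be nilpotent. So for every $f\in\A$ some derivative $\p_\l^kf$ lies in $\N$.

The row $\hat\xi_{m,j}$ is the $m$-th row of $z^{j-1/2}Y$. It follows that $\hat f=z^{\kappa+1/2}q(z)Y$, where $q$ is a row of Laurent polynomials. By injectivity, $q$ is polynomial exactly when $f\in\N$. Finally, $\ell(f)=q(z)(\Psi+O(z))$. $\square$

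\medskip
For $j\ge1$ choose $\varphi_{m,j}\in\A$ with $[\varphi_{m,j}]_{n,i}=\delta_{mn}\delta_{ij}\alpha_m$ for all $i\geq1$. The functions
\begin{equation}\label{basis}
\omega_1,\dots,\omega_h,\qquad \varphi_{m,j}\quad(1\le m\le M,\ 1\le j\le\kappa)
\end{equation}
form a basis of $\A_\kappa$. Form the matrix whose rows list the coefficients of the principal parts of $\ell$ on these functions. By Lemma \ref{L2} its rows are independent.

Let $\Delta$ be a non-zero maximal minor of this matrix. Let $\Delta_m$ be obtained by bordering $\Delta$ with one row, corresponding to $\varphi_{m,\kappa+1}$, and one column, containing the constant terms of the first component of $\ell$. All entries of these determinants are constant linear combinations of the periods with $\Re s\le2\kappa+\frac12$.

\subsection{Relation between $\tau_\rho$ and $\tau_I$}

\begin{proposition}\label{P1}
For every semisimple Frobenius manifold and every admissible $\nu$,
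\begin{equation}\label{rel}
\tau_I^{-2}=\tau_\rho(\omega)\,\Delta,\qquad \psi_m={\rm const}\cdot\Delta_m/\Delta .
\end{equation}
\end{proposition}
{\bf Proof.} Let $\pi:\A\to\A_\kappa$ be the projection along $\N$. The rows $\ell(f)$ and $\ell(\pi f)$ have the same principal part, and $\ell$ commutes with $\p_m$. Hence $\p_m\log\Delta$ is the trace of the matrix which expresses the functions $\pi\p_mf$ through the basis (\ref{basis}), as $f$ runs over that basis. We compute the diagonal entries.

By (\ref{cA}) the functions $\omega_i$ contribute $\tr A_m$. For $n\ne m$ we have $\p_m\varphi_{n,j}\in\Omega(\rho)+\C\varphi_{m,1}$, so $\varphi_{n,j}$ contributes nothing. Write $[\varphi_{m,j}]_{m,0}=c_{m,j}\alpha_m$, so that $c_{m,1}=c_m$. Then
$$\p_m\varphi_{m,j}\equiv(j+\tfrac12)\,\varphi_{m,j+1}+\tfrac12c_{m,j}\,\varphi_{m,1}\pmod{\Omega(\rho)} .$$
The second term contributes $c_m/2$, for $j=1$. The first term contributes only for $j=\kappa$. In that case
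\begin{equation}\label{proj}
\pi\varphi_{m,\kappa+1}=\varphi_{m,\kappa+1}-2\Gamma(-\kappa-\tfrac12)\,\xi_{m,\kappa+1}.
\end{equation}
By (\ref{sub}), the coefficient of $\varphi_{m,\kappa}$ in (\ref{proj}) is $-2H_m/(\kappa+\frac12)$. Altogether
$$\p_m\log\Delta=\tr A_m+\tfrac12c_m-2H_m=-\varpi_m-2H_m ,$$
which is the first formula.

By (\ref{proj}), row operations replace the last row of $\Delta_m$ by a constant multiple of the row corresponding to $\xi_{m,\kappa+1}$. By Lemma \ref{L2} that row is $(0,\dots,0,\psi_m)$. This gives the second formula. $\square$

\subsection{Representations induced from a character}

Let $\l:X\to{\mathbb P}^1$ be a connected covering of genus $g$, unramified outside the preimage $\Sigma$ of $\{\l_1,\dots,\l_M,\infty\}$. Let $\chi$ be a character of $\pi_1(X\setminus\Sigma)$, not necessarily unitary. Both are topologically constant over $\D$.

Suppose that the induced representation $R$ satisfies $R_m^2=1$. This means that each point over $\l_m$ is either a simple ramification point with local multiplier $1$, or an unramified point with local multiplier $\pm1$.

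Take $\nu=-1$. For $p\in\Sigma$ let $d_p$ be the number such that $e^{2\pi id_p}$ is the local multiplier, normalized by $d_p\in\{0,-\frac12\}$ if $\l(p)\neq\infty$ and by $-1\le\Re d_p<0$ if $\l(p)=\infty$. Then $\Omega(R)$ is the space of differentials on $X$ with multipliers $\chi$ which are holomorphic outside $\Sigma$ and have order at least $d_p$ at each $p\in\Sigma$. These are the sections of a line bundle of degree $2g-2-\sum d_p>2g-2$. So $\nu=-1$ is admissible and $h=g-1-\sum d_p$.

Choose points $Q_1,\dots,Q_h\notin\Sigma$ with constant $\l(Q_j)$ and $\det\|\omega_i(Q_j)\|\ne0$. Put
$$r_p=d_p-\tfrac12{\rm ord}_p\,d\l\ \ (p\in\Sigma),\qquad r_{Q_j}=1,\qquad {\bf e}=\sum_pr_p{\bf A}(p).$$
Here and below, sums and products run over $\Sigma\cup\{Q_1,\dots,Q_h\}$, with fixed lifts of these points to the universal covering of $X$. We have $\sum r_p=0$. Consider
\begin{equation}\label{kernel}
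{\cal K}(P,Q)=\frac{\theta[a,b]({\bf A}(P)-{\bf A}(Q)+{\bf e})}{\theta[a,b]({\bf e})\,E(P,Q)}
\prod_p\Big(\frac{E(P,p)}{E(Q,p)}\Big)^{r_p}\sqrt{\frac{d\l(P)}{d\l(Q)}}\ .
\end{equation}
This is a differential in $P$ with the right local multipliers. Its multipliers along the basic cycles are $e^{2\pi ia_k}$ and $e^{-2\pi ib_k}$, up to factors which are constant on $\D$. We choose the constant characteristics $a,b$ so that these multipliers are given by $\chi$. If $\chi$ has finite order, they are rational.

No non-zero element of $\Omega(R)$ vanishes at all the $Q_j$. By Riemann's vanishing theorem this means that $\theta[a,b]({\bf e})\ne0$. Define
\begin{equation}\label{Theta}
\Theta(X,\chi;\omega)=\frac{\theta[a,b]({\bf e})\,\prod_{p<q}E(p,q)^{r_pr_q}}{\det\|\omega_i(Q_j)\|}\ .
\end{equation}

\begin{proposition}\label{P2}
We have $\tau_R(\omega)=\tau_B(X)^{-1/2}\,\Theta(X,\chi;\omega)$.
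\end{proposition}
{\bf Proof.} Both sides change in the same way under a change of basis, so we may assume that $\omega_i(Q_j)=\delta_{ij}$. Choose the $\varphi_m$ to vanish at all the $Q_j$. Then $A_m=0$ by (\ref{cA}).

The space $F_m^-$ has one basis vector for each point $p$ over $\l_m$ with $r_p=-\frac12$; the other points over $\l_m$ have $r_p=0$. The corresponding differential has at $p$ the form $(x^{-2}+c_p+\dots)\,dx$ if $p$ is ramified, and $x^{-3/2}(1+c_px+\dots)\,dx$ if it is not. Thus $\varpi_m=-\frac12\sum c_p$. By the chain rule it suffices to show that $-c_p/2$ is the derivative of $\log(\tau_B^{-1/2}\Theta)$ when $\l(p)$ alone moves.

In the natural parameter at $p$ put $u(x)=\sum_qr_q\log E(x,q)-r_p\log x$ and
$$k(x,y)=\frac{\theta[a,b]({\bf A}(x)-{\bf A}(y)+{\bf e})}{\theta[a,b]({\bf e})}\,\frac{x-y}{E(x,y)}\,e^{u(x)-u(y)}
=1+k_1(y)(x-y)+k_2(y)(x-y)^2+\dots$$
Write $\theta=\theta[a,b]({\bf e})$, and let $\theta_v,\theta_{v'},\theta_{vv}$ be its derivatives in the directions $v$ and $v'$. Then
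$$k_1=\frac{\theta_v}{\theta}+u',\qquad
k_2=\frac{\theta_{v'}+\theta_{vv}}{2\theta}+u'\frac{\theta_v}{\theta}+\frac{u''+u'^2}{2}+\frac{S_B}{12}.$$

{\it Unramified $p$.} Here ${\cal K}=(y/x)^{1/2}k(x,y)\,dx/(x-y)$. The required differential is $\lim_{y\to0}y^{-1/2}{\cal K}$, so $c_p=k_1(0)$. Thus $-c_p/2=r_p(\theta_v/\theta+u')$. This is the derivative of $\log\Theta$ with respect to the position of $p$, while $\tau_B$ does not change.

{\it Ramified $p$.} Here ${\cal K}=k(x,y)\,dx/(x-y)$. The required differential is $\p_y{\cal K}|_{y=0}$, so $c_p=k_1'(0)-k_2(0)$ and
\begin{equation}\label{cp}
-\frac{c_p}2=\frac{\theta_{vv}}{4\theta}+\frac{2u'\theta_v-\theta_{v'}}{4\theta}+\frac{u'^2-u''}{4}+\frac{S_B}{24}.
\end{equation}
The last term is $\p\log\tau_B^{-1/2}$. By (\ref{Rauch}) and the heat equation, the first term is the contribution of $\p{\mathbb B}$.

To apply (\ref{Rauch}) at the point $p$ itself, note that the derivative at fixed $x$ is $\p+(2x)^{-1}\p_x$. Also $l_P=-x^{-1}+S_Bx/6+O(x^2)$ for $x=x(P)$, and the passage from the parameter $\l$ to $x$ multiplies $E(P,q)$ by $(2x)^{-1/2}$. Put $l_q'=\p_x^2\log E(x,q)|_{x=0}$. Letting $x\to0$, we get for $q\ne p$
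$$\p\big({\bf A}(p)-{\bf A}(q)\big)=\frac{v'-v\,l_q}2,\qquad
\p\log E(p,q)=-\frac{l_q^2}4+\frac{l'_q}2+\frac{S_B}{12}.$$
At $x=0$ we have $u'=\sum_{q\ne p}r_ql_q$ and $u''=\sum_{q\ne p}r_ql_q'-r_pS_B/6$. Since $\sum r_q=0$ and $r_p=-\frac12$, it follows that $\p{\bf e}=u'v/2-v'/4$. This gives the second term of (\ref{cp}). With the convention $l_p=0$ we also obtain
$$\p\sum_{q<q'}r_qr_{q'}\log E(q,q')=-\frac14\sum_{q<q'}r_qr_{q'}(l_q-l_{q'})^2+\frac{r_pu''}2=\frac{u'^2-u''}4 ,$$
which is the third term. $\square$

\medskip
In particular, let $\chi=1$. Then $\Omega(R)$ consists of the differentials with at most simple poles over infinity. Let $\omega^0$ be a basis of it with constant $a$-periods and residues, and use the differentials $B(\cdot,p)$ to define $\varphi_m$. Then $A_m=0$ and $c_p=S_B(p)/6$. Hence $\tau_R(\omega^0)=\tau_B(X)$, and Proposition \ref{P2} gives
\begin{equation}\label{tauB}
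\tau_B(X)=\Theta(X,1;\omega^0)^{2/3}.
\end{equation}
This is a form of the main formula of \cite{KK2}.

\subsection{Finite groups}

Let $W$ be finite and $\rho$ irreducible. Let $\L\to{\mathbb P}^1$ be the Galois covering with group $W$ and monodromy $s_m$ at $\l_m$. For $w\in W$ put $X_w=\L/\langle w\rangle$. Each $\zeta$ with $\zeta^{{\rm ord}\,w}=1$ defines a character $w\mapsto\zeta$ of $\langle w\rangle$, and hence a character $\chi_{w,\zeta}$ on $X_w$.

By Frobenius reciprocity the induced representation is $\bigoplus_\sigma\sigma^{\oplus n_\sigma(w,\zeta)}$. Here $\sigma$ runs over the irreducible representations of $W$, and $n_\sigma(w,\zeta)$ is the multiplicity of $\zeta$ as an eigenvalue of $\sigma(w)$. Taking $w=1$, we see that $\nu=-1$ is admissible for every $\sigma$.

Choose a basis $\omega^\sigma$ of each $\Omega(\sigma)$, and fix the direct sum decompositions above independently of the point of $\D$. This gives a basis $\omega^{w,\zeta}$ of differentials for each pair $(X_w,\chi_{w,\zeta})$.

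\begin{proposition}\label{P3}
We have
\begin{equation}\label{Artin}
\tau_\rho(\omega^\rho)=\tau_B(\L)^{-\frac{\dim\h}{2|W|}}\prod_{w\in W}\ \prod_{\zeta^{{\rm ord}\,w}=1}
\Theta\big(X_w,\chi_{w,\zeta};\omega^{w,\zeta}\big)^{\frac{\tr\rho(w)}{\zeta\,|W|}} .
\end{equation}
\end{proposition}
{\bf Proof.} By additivity and Proposition \ref{P2},
$$\sum_\sigma n_\sigma(w,\zeta)\,\varpi(\sigma,\omega^\sigma)=d\log\big(\tau_B(X_w)^{-1/2}\,\Theta(X_w,\chi_{w,\zeta};\omega^{w,\zeta})\big).$$
Multiply by $\tr\rho(w)/(\zeta|W|)$ and sum over $w$ and $\zeta$. Since $\sum_\zeta\zeta^{-1}n_\sigma(w,\zeta)=\overline{\tr\sigma(w)}$, orthogonality of characters reduces the left side to $\varpi(\rho,\omega^\rho)$. On the right side $\tau_B(X_w)$ drops out for $w\ne1$, because then $\sum_\zeta\zeta^{-1}=0$. $\square$

\section{$G$-function of Frobenius manifolds with virtually solvable monodromy group}

\subsection{Formulas for $\tau_I$ and $G$}

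Proposition \ref{P1} and (\ref{defG}) give the following result.

\begin{theorem}\label{T1}
For every semisimple Frobenius manifold of dimension $M$ one has $\tau_I=(\tau_\rho(\omega)\Delta)^{-1/2}$ and
\begin{equation}\label{G}
G=-\frac12\log\tau_\rho(\omega)+\frac{M-12}{24}\log\Delta-\frac1{24}\sum_{m=1}^M\log\Delta_m .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Suppose that the monodromy group $W$ is virtually solvable. Then Theorem \ref{T1} holds with $\nu=-1$ and $\tau_\rho(\omega)=\prod_K\tau_{\rho_K}(\omega^K)$, where $\omega$ is the union of bases $\omega^K$ of the spaces $\Omega(\rho_K)$. The factors are as follows.
\begin{enumerate}
\item If $W_K$ is finite, then $\tau_{\rho_K}$ is given by (\ref{Artin}) for the Galois covering with group $W_K$.
\item If $W_K$ is infinite, then $\tau_{\rho_K}=\tau_B(X)^{-1/2}\Theta(X,\chi;\omega^K)$. Here $X$ is the curve $y^2=\prod_{m\in K}(\l-\l_m)$, and $\chi$ is the character by which $\pi_1(X\setminus\Sigma)$ acts on an isotropic line of the plane $\h_K$.
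\end{enumerate}
In both cases $\Theta$ is given by (\ref{Theta}) and $\tau_B$ by (\ref{tauB}).
\end{theorem}
{\bf Proof.} The form $\varpi$ is additive, and the first case is Proposition \ref{P3}. In the second case $\dim\h_K=2$ by Lemma \ref{L1}. Each $s_m$ with $m\in K$ interchanges the two isotropic lines of $\h_K$. So $\rho_K$ is induced from $\chi$, and Proposition \ref{P2} applies. $\square$

\medskip
Since $C$ is allowed to be degenerate and $V$ to be resonant, many Frobenius manifolds can share the same $C$. They are distinguished in (\ref{G}) only by $\kappa$ and the constant matrix $Y_0$.

\subsection{Examples}

\subsubsection{Spaces of $W$-coverings}

Let $\alpha_1,\dots,\alpha_M$ be any roots of square $2$ whose reflections generate an irreducible finite real reflection group $W$. Repetitions are allowed, so $M$ and the genus of $\L$ are unbounded. We construct Frobenius manifolds with $C_{mn}=(\alpha_m,\alpha_n)$ for which the factor $\Delta$ is constant.

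Take $\nu=-1$. Elements of $\A$ are equivariant $\h$-valued differentials on $\L$. Those holomorphic over infinity have no residues, so they have classes in the symplectic space $(H^1(\L,\C)\otimes\h)^W$. In this space fix a constant Lagrangian complement to the classes of holomorphic differentials. Let $\N_0\subset\A$ consist of the differentials which are holomorphic over infinity and have classes in this complement. Then $\A=\Omega(\rho)\oplus\N_0$, and $\N_0$ is preserved by $\p_n$, $\p_\l$ and $\l\p_\l$.

Choose $\phi_m=\varphi_{m,1}$ in $\N_0$ and define $\gamma_{mn}$ by $[\phi_m]_{n,0}=2\gamma_{mn}\alpha_n$, $m\neq n$. The Riemann bilinear relations give $\gamma_{mn}=\gamma_{nm}$. An element of $\N_0$ is determined by its principal parts, so
$$\p_n\phi_m=\gamma_{mn}\phi_n\ \ (n\ne m),\qquad \Big(\p_\l+\sum_n\p_n\Big)\phi_m=0,\qquad \Big(\l\p_\l+\sum_n\l_n\p_n+\frac32\Big)\phi_m=0 .$$
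These identities imply (\ref{DE}). They also show that the column $(\phi_m)$ solves (\ref{Fuchs}) with $j=1$. Hence $y_1^{(n)}$ is a fixed multiple of the column $((\alpha_n,\phi_m))_m$, and $C_{mn}=(\alpha_m,\alpha_n)$.

The graph of $C$ is connected, so the graph of $\Gamma$ is connected too. Therefore no component of a non-zero solution of $\p_m\psi=V_m\psi$ vanishes identically. Every such solution which is an eigenvector of $V$ thus defines a Frobenius manifold.

Choose the basis $\omega$ so that $\p_m\omega_i\in\N_0$; this is possible because the $\p_m$ commute on $\A/\N_0$. Then $A_m=0$, and (\ref{sub}) with $j=1$ gives $c_m=4H_m$. So
$$\tau_I=\tau_\rho(\omega)^{-1/2},$$
with $\tau_\rho$ given by (\ref{Artin}). This covers the types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$ as well as the classical ones.

\subsubsection{Hurwitz spaces}

In the previous example let $W=S_N$. The sum of $\rho$ and the trivial representation is the permutation representation of an $N$-sheeted covering $X$, and the trivial representation has $\Omega=0$ and $\varpi=0$. Define $\N_0$ by the vanishing of $a$-periods on $X$. Then $\phi_m$ is proportional to $B(\cdot,P_m)$, where $P_m$ is the ramification point over $\l_m$. We recover the relation $\tau_I=\tau_B^{-1/2}$ of \cite{KK1} and, by (\ref{tauB}), the result of \cite{KK2}. Other Lagrangian complements give the deformations of \cite{Shr}.

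\subsubsection{Dimension two}

Let $M=2$, let $X$ be the rational curve $y^2=(\l-\l_1)(\l-\l_2)$, and let $\chi$ have multipliers $e^{\pm2\pi is}$, $0<s<1$, at the two points over infinity. Then $h=0$ and the exponents $r_p$ are $-\frac12,-\frac12,s,1-s$. With $\delta=\l_1-\l_2$ we find
$$\tau_B=\delta^{1/4},\qquad \Theta=\delta^{(s^2+(1-s)^2)/2-1/8},\qquad \tau_\rho=\delta^{(s-1/2)^2}.$$
On the other hand, (\ref{defG}) gives $\tau_I^{-2}=\delta^{\mu^2}$, where $\pm\mu$ are the eigenvalues of $V$. So $\Delta$ is constant for $\mu=s-\frac12$. It supplies the missing power of $\delta$ when $\mu$ is shifted by an integer.

\section{Analytic continuation of $\tau_I$ and finiteness of the monodromy group}

We say that a germ $F(\l_1,\dots,\l_M)$ has {\it finite determination} if it continues meromorphically along all paths outside some algebraic hypersurface, and its branches at a point span a finite-dimensional space. Such germs form a ring. It contains the algebraic functions, the periods of algebraic families, and all solutions of linear systems of finite rank with rational coefficients.

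The braid group acts on tuples of roots by the moves
\begin{equation}\label{move}
(\dots,\alpha_i,\alpha_{i+1},\dots)\mapsto(\dots,s_i\alpha_{i+1},\alpha_i,\dots),
\end{equation}
and hence on their Gram matrices. Continuation of $\Gamma$ along a loop changes $C$ by the corresponding pure braid, up to sign changes of the roots (\cite{D2}, Lecture 4). The moves preserve the product $s_M\cdots s_1$ and the components of the graph. Using the moves and their inverses, any sub-tuple can be brought unchanged to the first places or to the last places.

The proof of the next lemma lowers a peak of a path, an idea used for Bruhat graphs in \cite{BDSW}.

\begin{lemma}\label{L3}
Let $C$ be a real symmetric matrix with $C_{mm}=2$. Suppose that its braid orbit is finite and consists of matrices with entries in $[-2,2]$. Then $C$ is positive semidefinite.
\end{lemma}
{\bf Proof.} Suppose not. Among all tuples in the orbit take a smallest sub-tuple with indefinite Gram matrix, and discard the other roots. We get a basis $\alpha_1,\dots,\alpha_n$ of an indefinite real quadratic space. In every tuple of its orbit, any $n-1$ members span a positive semidefinite subspace. The form is non-degenerate, since otherwise it would be pulled back from one of these subspaces. So it has signature $(n-1,1)$, and the vectors of the basis dual to any tuple lie in the cone $(x,x)\le0$.

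The product $c=s_n\cdots s_1$ has no non-zero fixed vector, because the roots form a basis. It preserves each half of the cone, so by Brouwer's theorem it has an eigenvector there with a positive eigenvalue. Hence there are isotropic vectors $v_\pm$ in the same half with
$$cv_\pm=t^{\pm1}v_\pm,\qquad t>1,\qquad (v_+,v_-)=-1 .$$
They are unique up to $v_\pm\mapsto a^{\pm1}v_\pm$.

We claim that every member $\beta$ of every tuple in the orbit satisfies
\begin{equation}\label{sign}
(\beta,v_+)(\beta,v_-)<0 .
\end{equation}
Move $\beta$ to the last place and let $\beta^*$ be the last vector of the dual basis. Then $\beta=\beta^*-c\beta^*$, so $(\beta,v_\pm)=(1-t^{\mp1})(\beta^*,v_\pm)$. The vector $\beta^*$ lies in the cone. It is not proportional to $v_\pm$, since $\beta$ is not isotropic. Thus $(\beta^*,v_+)$ and $(\beta^*,v_-)$ are non-zero and have the same sign, which proves (\ref{sign}).

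For a tuple in the orbit put $x_i^\pm=s_i\cdots s_1v_\pm$ and $f_i^\pm=-(x_i^\pm,v_\pm)$. Then $f_i^\pm\ge0$, $f_0^\pm=f_n^\pm=0$, and
$$f_i^\pm-f_{i-1}^\pm=(s_1\cdots s_{i-1}\alpha_i,v_\pm)\,(\alpha_i,v_\pm).$$
The root $s_1\cdots s_{i-1}\alpha_i$ is a member of a tuple in the orbit. By (\ref{sign}), the two increments are therefore non-zero and have the same sign.

The sum $\sum_if_i^+f_i^-$ depends only on the Gram matrix. Choose a tuple for which it is minimal. There is a {\it peak}, that is, an index $0<i<n$ with $f_i^+>f_{i-1}^+$ and $f_i^+>f_{i+1}^+$. It is also a peak for $f^-$. The powers of the move (\ref{move}) change only $x_i^\pm$. If $i$ ceased to be a peak after some power, both $f_i^+$ and $f_i^-$ would decrease, contrary to minimality. So $i$ remains a peak for all powers.

Put $x=x_{i-1}^+$ and $T=s_{i+1}s_i$. For each pair $(\beta,\beta')$ obtained in places $i,i+1$, the peak condition reads
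$$(x,\beta)(\beta,v_+)>0,\qquad (Tx,\beta')(\beta',v_+)>0 .$$
The move takes the first member of a pair to the second place, and its square acts on the pair as $-T^{-1}$. So each $T^j\alpha_i$ occurs, up to sign, both as $\beta$ and as $\beta'$. It follows that the numbers $(x,T^j\alpha_i)$, $j\in{\mathbb Z}$, are all non-zero and of one sign.

If $|(\alpha_i,\alpha_{i+1})|<2$, then $T$ is a non-trivial rotation of a Euclidean plane, and no orbit of it lies in an open half-plane. If $|(\alpha_i,\alpha_{i+1})|=2$, then $T^j\alpha_i=\alpha_i+j\delta$, where $\delta\neq0$ is isotropic and orthogonal to $\alpha_i$. Constancy of the sign forces $(x,\delta)=0$. Then $x$ is proportional to $\delta$, so $(x,\alpha_i)=0$. In both cases we have a contradiction. $\square$

\begin{theorem}\label{T3}
For a semisimple Frobenius manifold the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $W_K$ is finite for every component $K$ with at least three elements;
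\item[(b)] the braid orbit of $C$ is finite;
\item[(c)] $\tau_I^{-2}$ has finite determination;
\item[(d)] $\tau_I=F_1^{c_1}\cdots F_k^{c_k}$ for some $c_j\in\C$ and some germs $F_j$ of finite determination.
\end{enumerate}
If they hold, then $e^G$ is also a product as in (d).
\end{theorem}
{\bf Proof.} {\it (a)$\Rightarrow$(b).} A finite group $W_K$ has finitely many roots. The Gram matrix of a component with two elements changes only by signs.

\smallskip
{\it (b)$\Rightarrow$(a).} We may assume that the graph is connected and $M\geq3$. Take two members $b_0,b_1$ of a tuple in the orbit and bring them to the first two places. By connectedness some other member $\beta$ is not orthogonal to both. Up to signs, the powers of the first move produce the sequence defined by $b_{j+1}=(b_0,b_1)b_j-b_{j-1}$. The numbers $(\beta,b_j)$ satisfy the same recursion, are not all zero, and take finitely many values. So they are periodic, and $(b_0,b_1)=\zeta+\zeta^{-1}$ for a root of unity $\zeta$.

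Thus Lemma \ref{L3} applies to $C$ and to all its Galois conjugates. We finish with the Galois argument of \cite{DM}, \cite{Mic}. For $w\in W$ the numbers $(w\alpha_m,\alpha_n)$ are integers of a fixed number field. By the Cauchy--Schwarz inequality all their conjugates lie in $[-2,2]$. There are finitely many such integers, and these numbers determine $w$.

\smallskip
{\it (b)$\Rightarrow$(c).} All branches of $V$ over $\D$ have the same spectrum, so one $\kappa$ serves for all of them. They give finitely many matrices $C'$. For each $C'$ fix $\nu$, $\omega$ and the $\varphi_{m,j}$ for the corresponding representation $\rho'$. Let $\Pi$ be the finite matrix of periods of the functions (\ref{basis}) with $\Re s\le2\kappa+\frac12$.

Apply Proposition \ref{P1} to a branch with matrix $C'$, near a point where it is holomorphic. By the Cauchy--Binet formula, $\Delta$ is a constant linear combination of maximal minors of $\Pi$. So this branch of $\tau_I^{-2}$ lies in the span of the products of $\tau_{\rho'}(\omega)$ with these minors. This proves (c). The same argument applies to $\psi_m\tau_I^{-2}={\rm const}\cdot\tau_\rho\Delta_m$, which proves the last assertion of the theorem.

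\smallskip
{\it (c)$\Rightarrow$(d)} is obvious.

\smallskip
{\it (d)$\Rightarrow$(b).} Let ${\cal T}_j$ be the span of the branches of $F_j$. We may assume that its elements are holomorphic on $\D$. For $x=([\tilde F_1],\dots,[\tilde F_k])\in\prod_j{\mathbb P}({\cal T}_j)$ define meromorphic functions on $\D$ by
$$g_{mn}(x)=2\,\p_m\p_n\sum_jc_j\log\tilde F_j,\qquad m\ne n .$$
Let ${\cal O}$ be the orbit of $([F_1],\dots,[F_k])$ under analytic continuation. Let $Z$ be its Zariski closure, a projective variety. Every pure braid is represented by a loop which avoids a given hypersurface. So by (\ref{hess}) the points of ${\cal O}$ give the squares $\gamma_{mn}^2$ of all the branches of $\Gamma$.

By (\ref{DE}) the indices split into blocks such that, for $m\neq n$, we have $\gamma_{mn}\not\equiv0$ exactly when $m$ and $n$ lie in one block. Let $Z^\circ\supset{\cal O}$ be the Zariski open subset of $Z$ on which $g_{mn}(x)\not\equiv0$ for all such pairs. For $x\in Z^\circ$ put $\gamma_{mn}(x)=0$ between different blocks. In a block with first index $i$ define the symmetric matrix $\Gamma(x)$ by
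$$\gamma_{in}(x)=\sqrt{g_{in}(x)},\qquad \gamma_{mn}(x)=\frac{\p_ig_{mn}(x)}{2\gamma_{im}(x)\gamma_{in}(x)}\quad(m,n\ne i).$$
For $x\in{\cal O}$ this is the corresponding branch of $\Gamma$, up to conjugation by a diagonal matrix of signs.

Consider equations (\ref{DE}) for $\Gamma(x)$, together with the equations $\gamma_{mn}(x)^2=g_{mn}(x)$. The square roots factor out of each of them. After clearing denominators they become, at each point of $\D$, polynomial conditions on $x$. They hold on ${\cal O}$, and therefore on $Z^\circ$.

Thus each $x\in Z^\circ$ gives a solution of (\ref{DE}), defined up to signs outside a hypersurface in $\D$. The squares $C_{mn}(x)^2$ of the entries of its matrix $C$ do not depend on the point of $\D$. They are holomorphic functions on $Z^\circ$.

These functions are bounded near every point $x_1\in Z$. Indeed, choose a point of $\D$ at which none of the functions $\tilde F_j$ representing $x_1$ vanishes. Near this point, and for $x$ near $x_1$, the entries $V_{mn}^2=(\l_m-\l_n)^2g_{mn}(x)$ are bounded. Since $C$ is a continuous function of $U$ and $V$, it is bounded as well.

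The variety $Z$ is compact. By Riemann's extension theorem and the maximum principle, each $C_{mn}^2$ is constant on every irreducible component of $Z^\circ$. So the orbit of $C$ under pure braids is finite. The pure braids have finite index in the braid group, and (b) follows. $\square$

\begin{remark}
{\rm If $C$ is connected and $M\ge3$, there are three cases. For finite $W$, the function $\tau_I^{-2}$ is given by (\ref{rel}) and (\ref{Artin}) and has finite determination. For infinite $W$ of rank two it is still given by Theorem \ref{T2}, but the character $\chi$ has infinite order and (d) fails. In all other cases (d) fails and (\ref{Fuchs}) is not solvable by quadratures.

Two questions remain open. In the last case we do not exclude a formula for $\tau_I$ involving theta-functions with irrational characteristics. Also, we do not know whether condition (d) for $e^G$ alone implies (a).}
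\end{remark}

\end{document}
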